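\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\lm}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}{\stackrel{w}{\rightarrow}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\renewcommand{\rho}{\varrho}

\title[Graph projections and pencil numerical ranges]{Graph projections and\\ numerical ranges of linear operator pencils}
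\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{47A12, 47A10, 47A56}

\keywords{Numerical range, essential numerical range, linear operator pencil, multiplier, Dirac operator, Schr\"odinger operator}


\begin{abstract}
B\"ogli and Marletta proved that the spectrum and essential spectrum of a closed operator $T$ can be located by means of the numerical ranges and essential numerical ranges of the pencils $\lm\mapsto BT-\lm B$, with $B$ bounded. We give a short, elementary proof of their theorem. A suitable $B$ is read off from an orthogonal projection associated with the graph of $T-\lm$, and a single identity then identifies both the approximate point spectrum and the essential spectrum. Neither the spectral theory of unbounded selfadjoint operators nor Fredholm theory is needed. We also include short proofs of their theorems on Schr\"odinger and Dirac operators, the latter with a sharper resolvent bound.
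\end{abstract}

\maketitle

\section{Introduction}

If $\lm$ is an approximate eigenvalue of a linear operator $T$ in a Hilbert space $H$, then, for any bounded operator $B$, there are unit vectors $x$ for which
\[ \langle B(T-\lm)x,x\rangle \]
is arbitrarily small. For $B=I$ this is the familiar enclosure by the closed numerical range, a convex set. Other multipliers $B$ give non-convex enclosures, and it is natural to ask how much of the spectrum of $T$ they determine together.

B\"ogli and Marletta answered this in \cite[Theorem~4.1]{BM}, the central abstract result on what they call the Morawetz trick. The intersection of the pencil numerical ranges $W(BT,B)$ lies between $\sigma_{\rm app}(T)$ and $\sigma(T)$, even if only invertible $B$ are admitted. The intersection of the essential numerical ranges $W_e(BT,B)$ equals $\sigma_e(T)$. There is also a resolvent estimate. Their proof rests on von Neumann's theorem and the polar decomposition of the unbounded operator $T-\lm$, on the description \cite[Theorem~3.8]{BMT} of the essential numerical range of an unbounded selfadjoint operator, and on the stability of the semi-Fredholm index.

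In this note we prove the whole theorem without these results; see Theorem~\ref{thm.main}. The main observation is that every linear operator $S$ has a bounded multiplier $B$ with
\begin{equation}\label{eq.key}
\langle BSx,x\rangle=\inf_{u\in\dom(S)}\big(\|x-u\|^2+\|Su\|^2\big),\quad x\in\dom(S).
\end{equation}
Its proof needs only the projection theorem. If the left-hand side is small, then $x$ is close \emph{in norm} to an approximate null vector of $S$. Since weak convergence survives such a perturbation, $\sigma_{\rm app}(T)$ and $\sigma_e(T)$ are identified by the same argument. The remaining claims require only the square root of a bounded non-negative operator and a Neumann series.

The projection onto a graph is a classical device, due to von Neumann \cite{vN} and studied further by Stone \cite{Stone}. For closed, densely defined $S$, our multiplier is the entry $S^*(I+SS^*)^{-1}$ of Stone's characteristic matrix, and the right-hand side of \eqref{eq.key} is a Moreau--Yosida regularisation. What we contribute is the use of \eqref{eq.key} for pencil numerical ranges. The idea of taking a polar factor as the invertible multiplier comes from \cite{BM}; we apply it to the bounded resolvent. Multipliers that restore coercivity also underlie $T$-coercivity \cite{BCZ,Halla} and the generalised Lax--Milgram theorem of Almog and Helffer \cite{AH}. For the essential spectrum one could alternatively use a left inverse of $T-\lm$ modulo finite rank, such as the Moore--Penrose inverse, which is studied in connection with essential numerical ranges in \cite{HT}. That route needs the characterisation of $\sigma_e(T)$ by closed range and finite nullity, which \eqref{eq.key} avoids.

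Section~\ref{sec.def} contains the definitions and the two multipliers, and Section~\ref{sec.main} the main theorem. In Section~\ref{sec.appl} we treat the two applications singled out in the introduction of \cite{BM}, namely \cite[Theorems~4.5 and~4.12]{BM}. There the multipliers and the basic calculations are those of \cite{BM}, and we only shorten the route to the conclusions. The convergence theorems for projection and truncation methods in \cite[Section~3]{BM} are not considered here.

Our notation is as follows. The space $H\neq\{0\}$ is complex, with scalar product linear in the first argument, and $\w$ stands for weak convergence. We write $L(H)$ and $C(H)$ for the bounded and the closed operators in $H$, and $\sigma(T)$, $\rho(T)$ for the spectrum and resolvent set. A point $\lm$ belongs to $\sigma_{\rm app}(T)$ if $\|(T-\lm)x_n\|\to0$ for some unit vectors $x_n\in\dom(T)$. It belongs to $\sigma_e(T)$ if these can be chosen with $x_n\w0$.

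\section{Definitions and construction of multipliers}\label{sec.def}

The numerical range of an operator $A$ is $W(A):=\{\langle Ax,x\rangle:\,x\in\dom(A),\,\|x\|=1\}$. Its essential numerical range $W_e(A)$ consists of the limits of $\langle Ax_n,x_n\rangle$ along unit vectors $x_n\in\dom(A)$ with $x_n\w0$.

\begin{Definition}[\cite{BM}]
For operators $A$, $B$ in $H$ with $\dom(A)\subseteq\dom(B)$, let
\begin{align*}
W(A,B)&:=\big\{\lm\in\C:\,0\in\overline{W(A-\lm B)}\big\},\\
W_e(A,B)&:=\big\{\lm\in\C:\,0\in W_e(A-\lm B)\big\}.
\end{align*}
Further, $w_e(A,B)$ is the set of limits in $\C$ of $\langle Ax_n,x_n\rangle/\langle Bx_n,x_n\rangle$ along unit vectors $x_n\in\dom(A)$ with $x_n\w0$ and $\langle Bx_n,x_n\rangle\neq0$.
\end{Definition}

The first multiplier exists without any assumption on the operator.

\begin{Proposition}\label{prop.graph}
For every linear operator $S$ in $H$ there exists $B\in L(H)$ such that \eqref{eq.key} holds.
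\end{Proposition}

\begin{proof}
Let $G:=\{(u,Su):\,u\in\dom(S)\}\subseteq H\oplus H$, let $Q$ be the orthogonal projection onto $G^\perp$, and let $By$ be the first component of $-Q(0,y)$. For $x\in\dom(S)$ we have $Q(x,Sx)=0$, that is, $-Q(0,Sx)=Q(x,0)$. Hence
\[
\langle BSx,x\rangle=\langle Q(x,0),(x,0)\rangle=\dist\big((x,0),G\big)^2,
\]
which is the right-hand side of \eqref{eq.key}.
\end{proof}

The second multiplier is needed only for the claim about invertible $B$.

\begin{Proposition}\label{prop.unitary}
Let $S$ be densely defined with $R:=S^{-1}\in L(H)$. Then there is a unitary operator $U$ such that
\[ \langle USx,x\rangle\geq\|R\|^{-1}\|x\|^2,\quad x\in\dom(S). \]
\end{Proposition}

\begin{proof}
Let $P:=(R^*R)^{1/2}$, so that $\|Py\|=\|Ry\|$ for all $y\in H$. The range of $R$ is $\dom(S)$, which is dense. The range of $P$ is dense because $P$ is selfadjoint and injective. Thus $Py\mapsto Ry$ extends to a unitary operator $U$. For $x=Ry$ we obtain, using $P^2\leq\|P\|P=\|R\|P$,
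\[
\langle USx,x\rangle=\langle Uy,UPy\rangle=\langle y,Py\rangle\geq\|R\|^{-1}\|Py\|^2=\|R\|^{-1}\|x\|^2.\qedhere
\]
\end{proof}

\section{Spectral enclosures by pencil numerical ranges}\label{sec.main}

The following result contains \cite[Theorem~4.1]{BM}, where the first identity in \eqref{eq.exact} is stated as an inclusion. The density of $\dom(T)$ is assumed tacitly in \cite{BM}; see Remark~\ref{rem.main}~i).

\begin{Theorem}\label{thm.main}
Let $T\in C(H)$.
\begin{enumerate}
\item[\rm i)] We have
\begin{equation}\label{eq.exact}
\sigma_{\rm app}(T)=\bigcap_{B\in L(H)}W(BT,B),\qquad \sigma_e(T)=\bigcap_{B\in L(H)}W_e(BT,B).
\end{equation}
If $T$ is densely defined, then
\begin{equation}\label{eq.inv}
\bigcap_{B\in L(H)}W(BT,B)\subseteq\bigcap_{\substack{B\in L(H)\\ 0\in\rho(B)}}W(BT,B)\subseteq\sigma(T).
\end{equation}
\item[\rm ii)] Let $\Lambda\subseteq L(H)\setminus\{0\}$, and let $\Omega$ be a connected subset of $\C\setminus\bigcap_{B\in\Lambda}W(BT,B)$ that meets $\rho(T)$. Then $\Omega\subseteq\rho(T)$ and, for $\lm\in\Omega$,
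\begin{equation}\label{eq.res}
\begin{aligned}
\|(T-\lm)^{-1}\|&\leq\inf_{B\in\Lambda}\frac{\|B\|}{\dist\big(0,W(B(T-\lm))\big)}\\
&\leq\inf_{B\in\Lambda}\frac{\|B\|}{\dist(0,W(B))\,\dist(\lm,W(BT,B))}.
\end{aligned}
\end{equation}
Here a quotient is read as $+\infty$ if a factor in its denominator is zero.
\end{enumerate}
\end{Theorem}

\begin{proof}
i) For every $B\in L(H)$ and every unit vector $x\in\dom(T)$,
\begin{equation}\label{eq.CS}
|\langle B(T-\lm)x,x\rangle|\leq\|B\|\,\|(T-\lm)x\|.
\end{equation}
This gives both inclusions ``$\subseteq$'' in \eqref{eq.exact}.

For the converse, fix $\lm\in\C$ and take $B$ from Proposition~\ref{prop.graph} with $S=T-\lm$. If $\lm\in W(BT,B)$, there are unit vectors $x_n\in\dom(T)$ with $\langle BSx_n,x_n\rangle\to0$. By \eqref{eq.key} there are $u_n\in\dom(T)$ with
\[ \|x_n-u_n\|\to0,\qquad \|(T-\lm)u_n\|\to0. \]
Since $\|u_n\|\to1$, the vectors $u_n/\|u_n\|$ show that $\lm\in\sigma_{\rm app}(T)$. If $\lm\in W_e(BT,B)$, we can take $x_n\w0$. Then $u_n/\|u_n\|\w0$ as well, and so $\lm\in\sigma_e(T)$.

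The first inclusion in \eqref{eq.inv} is trivial. If $\lm\in\rho(T)$, then Proposition~\ref{prop.unitary} with $S=T-\lm$ yields a unitary $U$ with $\lm\notin W(UT,U)$. This proves the second.

ii) Let $\lm\in\Omega$. By i) we have $\lm\notin\sigma_{\rm app}(T)$, so $\|(T-\lm)x\|\geq c\|x\|$ on $\dom(T)$ for some $c>0$. If some $\mu\in\rho(T)$ satisfies $|\mu-\lm|<c/2$, then $\|(T-\mu)^{-1}\|\leq2/c$, and a Neumann series gives $\lm\in\rho(T)$. Hence the non-empty, relatively open subset $\Omega\cap\rho(T)$ of $\Omega$ is also relatively closed, and therefore equals $\Omega$.

The first inequality in \eqref{eq.res} follows from \eqref{eq.CS}. For the second we may assume that $\dist(0,W(B))>0$. If $x\in\dom(T)$ is a unit vector and $\mu:=\langle BTx,x\rangle/\langle Bx,x\rangle$, then $\langle B(T-\mu)x,x\rangle=0$. So $\mu\in W(BT,B)$, and
\[
|\langle B(T-\lm)x,x\rangle|=|\langle Bx,x\rangle|\,|\mu-\lm|\geq\dist(0,W(B))\,\dist(\lm,W(BT,B)).\qedhere
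\]
\end{proof}

\begin{Remark}\label{rem.main}
\begin{enumerate}
\item[\rm i)] The last inclusion in \eqref{eq.inv} is false whenever $\dom(T)$ is not dense and $\rho(T)\neq\emptyset$, for instance if $T$ is the inverse of the unilateral shift. Indeed, let $0\neq v\perp\dom(T)$, $\lm\in\rho(T)$ and $0\in\rho(B)$. Then $x:=(T-\lm)^{-1}B^{-1}v\neq0$ satisfies $\langle B(T-\lm)x,x\rangle=\langle v,x\rangle=0$, so $\lm\in W(BT,B)$. The proof of \eqref{eq.exact}, on the other hand, uses neither density nor closedness.
\item[\rm ii)] If $T$ is densely defined and $\Lambda$ contains all unitary operators, then the first inequality in \eqref{eq.res} is an equality, by Proposition~\ref{prop.unitary}.
\end{enumerate}
\end{Remark}

\section{Application to Schr\"odinger and Dirac operators}\label{sec.appl}

\subsection{Schr\"odinger operators}

We begin with \cite[Theorem~4.5]{BM}. It is enough to estimate one real part.

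\begin{Theorem}\label{thm.schroedinger}
Let $V\in L^2_{\rm loc}(\R)$ be complex-valued with $|V(x)|\to\infty$ as $|x|\to\infty$. Let $a<b$, $r>0$, $\theta\in[0,\pi/2)$ and $\varphi_\pm\in(-\pi/2,\pi/2)$. Suppose that, almost everywhere, $|V|<r$ on $(a,b)$ and
\[
|\arg(\e^{-\I\varphi_-}V)|\leq\theta\ \text{ on }(-\infty,a],\qquad |\arg(\e^{-\I\varphi_+}V)|\leq\theta\ \text{ on }[b,\infty),
\]
where $\arg0:=0$. Let $T$ be the closure in $L^2(\R)$ of $-\rd^2/\rd x^2+V$ on $C_0^\infty(\R)$. Let $B:=\e^{-\I\varphi}$, where $\varphi$ equals $\varphi_-$ on $(-\infty,a]$, equals $\varphi_+$ on $[b,\infty)$, and is affine on $[a,b]$. Then
\[ W_e(BT)=W_e(BT,B)=w_e(BT,B)=\emptyset. \]
\end{Theorem}

This $B$ is the continuous multiplier intended in \cite{BM}; in the formula printed there, the weights $t$ and $1-t$ are interchanged.

\begin{proof}
The function $B$ is Lipschitz, with $\re B\geq c:=\min\{\cos\varphi_-,\cos\varphi_+\}>0$. The function $q:=\re(BV)+r$ is non-negative, and $q\geq|V|\cos\theta$ outside $(a,b)$. With $C:=r+\|B'\|_\infty^2/(2c)$, integration by parts gives, for $f\in C_0^\infty(\R)$,
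\begin{align*}
\re\langle BTf,f\rangle&=\re\int_\R\big(B|f'|^2+B'f'\overline f+BV|f|^2\big)\,\rd x\\
&\geq\frac c2\|f'\|^2+\int_\R q|f|^2\,\rd x-C\|f\|^2.
\end{align*}
As $\|B\|=1$, all three claims follow if $\re\langle BTf_n,f_n\rangle\to\infty$ for all unit vectors $f_n\in\dom(T)$ with $f_n\w0$. By approximation in the graph norm we may take $f_n\in C_0^\infty(\R)$. Suppose that $\re\langle BTf_n,f_n\rangle$ is bounded above on a subsequence. On this subsequence $\|f_n'\|$ is bounded and $\int_\R q|f_n|^2\,\rd x\leq M$ for some $M$. The embedding $W^{1,2}(-N,N)\subset L^2(-N,N)$ is compact, so $f_n\to0$ in $L^2(-N,N)$ for each $N$. Hence $M\geq\operatorname{ess\,inf}_{|x|>N}q(x)$ for all $N$, which contradicts $|V(x)|\to\infty$.
\end{proof}

\subsection{Dirac operators}

Let $V\in L^\infty(\R^3)$ be complex-valued, and let $D:=\sigma\cdot(-\I\nabla)$, where $\sigma$ is the vector of Pauli matrices. The operator $D$ is selfadjoint in $L^2(\R^3,\C^2)$ with domain $W^{1,2}(\R^3,\C^2)$. On $\dom(D)\oplus\dom(D)$ define
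\[
\cT:=\begin{pmatrix}1+V&D\\ D&-1+V\end{pmatrix},
\]
and put
\[
\Sigma^\pm:=\pm[1,\infty)+{\rm conv}({\rm essran}(V)).
\]
For $z\in\C$, $\varphi\in[0,\pi/2)$ and $s\in\{-1,1\}$ consider the open sector and the multiplier
\[
\cS:=\{z+t\e^{\I s\alpha}:\,t>0,\ \varphi<\alpha<\pi-\varphi\},\qquad \cB:={\rm diag}(\e^{-\I s\varphi},\e^{\I s\varphi}).
\]
We call $\cS$ \emph{admissible} if it is disjoint from $\Sigma^-\cup\Sigma^+$ and its left and right boundary rays are tangential to $\Sigma^-$ and $\Sigma^+$, respectively, meaning that they lie on supporting lines of these convex sets. The next result is \cite[Theorem~4.12]{BM}, with the factor $1/\cos\varphi$ removed from the resolvent bound.

\begin{Theorem}\label{thm.dirac}
\begin{enumerate}
\item[\rm i)] If $\cS$ is admissible, then $\cS\subseteq\rho(\cT)\setminus W(\cB\cT,\cB)$ and
\[ \|(\cT-\lm)^{-1}\|\leq\frac1{\dist(\lm,\partial\cS)},\quad\lm\in\cS. \]
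\item[\rm ii)] The spectrum $\sigma(\cT)$ lies in the complement of the union of all admissible sectors.
\end{enumerate}
\end{Theorem}

\begin{proof}
i) Let $\ell_\pm(\zeta):=s\im\big(\e^{\mp\I s\varphi}(\zeta-z)\big)$ for $\zeta\in\C$. These are signed distances to the lines carrying the right ($+$) and left ($-$) boundary rays of $\cS$. Thus
\[
\cS=\{\ell_+>0\}\cap\{\ell_->0\},\qquad \dist(\lm,\partial\cS)=\min\{\ell_+(\lm),\ell_-(\lm)\},\quad\lm\in\cS.
\]
We have $\ell_\pm\leq0$ on $\Sigma^\pm$. For $\varphi=0$ this says that $\cS$ is disjoint from $\Sigma^\pm$. For $\varphi>0$ it holds because $\ell_\pm$ does not change sign on $\Sigma^\pm$, while $\ell_\pm(\zeta\pm t)=\ell_\pm(\zeta)-t\sin\varphi\to-\infty$ as $t\to\infty$.

Let $\lm\in\cS$ and $u=(f,g)\in\dom(\cT)$. The terms of $\langle\cB(\cT-\lm)u,u\rangle$ involving $D$ are $\e^{-\I s\varphi}\langle Dg,f\rangle$ and its complex conjugate. Therefore
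\begin{align*}
-s\im\langle\cB(\cT-\lm)u,u\rangle
&=\int_{\R^3}\big(\ell_+(\lm)-\ell_+(1+V)\big)|f|^2\,\rd x\\
&\quad+\int_{\R^3}\big(\ell_-(\lm)-\ell_-(-1+V)\big)|g|^2\,\rd x\\
&\geq\dist(\lm,\partial\cS)\,\|u\|^2.
\end{align*}
So $\cS$ is disjoint from $W(\cB\cT,\cB)$. It contains points with $|\im\lm|>\|V\|_\infty$, and these lie in $\rho(\cT)$ because $\cT-V$ is selfadjoint. Now apply Theorem~\ref{thm.main}~ii) with $\Lambda=\{\cB\}$ and $\Omega=\cS$, using the first inequality in \eqref{eq.res} and $\|\cB\|=1$.

ii) This is immediate from i).
\end{proof}

\end{document}
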